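\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\deq}{\mathrel{\mathop:}=}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\absb}[1]{\bigl\lvert #1 \bigr\rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\normb}[1]{\bigl\lVert #1 \bigr\rVert}
\newcommand{\scalar}[2]{\langle #1 , #2 \rangle}
\newcommand{\avg}[1]{\bigl\langle #1 \bigr\rangle}
\DeclareMathOperator{\tr}{Tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
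\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the Egorov-Type Theorem for Bosons with Coulomb Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Bose gas with Coulomb interaction, Wick quantization and time evolution commute in the mean-field limit, in the sense of the operator norm. We give a short proof of this theorem of Fr\"ohlich, Knowles and Schwarz that uses no perturbation series and no graphs. The many-body dynamics and the Hartree dynamics are both compared with the dynamics of a fixed number of particles. The error is expressed exactly through the response of an observable to the removal of one or two particles, and this response is controlled by a Kato smoothing estimate for the interacting evolution. For coherent states the argument gives the rate $1/N$, for all times and all initial data in $L^2$.
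\end{abstract}

\section{Introduction}
In a gas of many weakly interacting particles, no single particle matters much. A large gas should therefore behave like a moderately large sample of itself, provided that the coupling constant of the sample is increased so as to produce the same mean field. We shall turn this observation into a proof of the mean-field limit for bosons.

The derivation of the Hartree equation from many-body quantum mechanics goes back to Hepp \cite{Hepp} and Spohn \cite{Spohn}, and for the Coulomb potential to Erd\H{o}s and Yau \cite{EY}. For factorized initial data in $H^1$, a rate of convergence was found by Rodnianski and Schlein \cite{RS}. The optimal rate $1/N$ was obtained by Erd\H{o}s and Schlein \cite{ES} for a class of bounded potentials, and by Chen, Lee and Schlein \cite{CLS} for the Coulomb potential; see also \cite{CLL}. A particularly simple treatment of initial states close to a condensate is the counting method of Pickl \cite{Pickl,KP}.

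A different formulation, developed in \cite{FGS,FKP}, makes no assumption on the state. It is a \emph{Egorov-type theorem}, which compares the Heisenberg evolution of a quantized observable, in operator norm, with the quantization of its Hartree evolution. Fr\"ohlich, Knowles and Schwarz \cite{FKS} proved it for the Coulomb potential. Their proof expands both evolutions in Schwinger--Dyson series, bounds each term by Kato smoothing, counts equivalence classes of graphs with a given number of loops, and iterates the resulting short-time statement. The method was carried over to mixed states in \cite{An}. We know of no other proof of the theorem. Results on condensates do not imply it, because product states do not control operator norms (Remark \ref{rem:product}).

In this paper we prove the main results of \cite{FKS} (Theorems 7.2 and 7.3 and Corollary 7.4 there), for the whole class of potentials considered there, without expanding anything. The argument has four steps.
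\begin{itemize}
\item[(1)] Show that Kato smoothing holds for the \emph{interacting} evolution, uniformly in the particle number. The reason is that a given pair of particles is coupled to the others with total strength of order one.
\item[(2)] Deduce that, in a system of $M$ particles, the first and second differences of a time-evolved observable under the removal of particles are of order $M^{-1}$ and $M^{-2}$.
\item[(3)] Compare the $M$-particle dynamics with that of $n \geq M$ particles, and with the Hartree dynamics. In both cases the same identity expresses the error through the differences in (2), so that it is of order $M^{-1}$.
\item[(4)] Use the Weierstrass theorem to turn the evolved $M$-particle observable into a polynomial on phase space.
\end{itemize}
The proof treats all times at once. For coherent states with data in $L^2$, it improves the error $N^{-\beta}$ of \cite{FKS}, where $\beta$ depends on the time interval, to $\ee^{C\abs{t}} p^2/N$ for a $p$-particle observable. We do not discuss the higher-order short-time corrections that the series of \cite{FKS} also provide.

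Several ingredients have precedents. The use of Kato smoothing in the relative coordinate of a pair is taken from \cite{FKS}. Step (1) is a variant of the perturbation argument of Kato \cite{Kato}, which Iorio and O'Carroll \cite{IO} applied to weakly coupled many-body systems. The closest relative of step (2) is the Lieb--Robinson bound of \cite{ES}, proved for bounded potentials by decoupling some particles from the rest; our bound on first differences is a version of it. Differences of higher order appear in the cumulant expansions of Heisenberg observables \cite{Ger} and, for classical particles, in the Glauber calculus of Duerinckx \cite{Due} and the duality method of \cite{BDJ}. Approximating $n$-particle observables in norm by symmetrized $M$-particle observables is the idea behind the approximately symmetric sequences used by Duffield and Werner \cite{DW}. For bounded interactions the order $p^2/N$ was obtained in \cite{PPS}.

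Section \ref{sec:setup} fixes the notation. Steps (1) and (2) occupy Sections \ref{sec:smoothing} and \ref{sec:removal}. Section \ref{sec:limit} contains steps (3) and (4), and the main result, Theorem \ref{thm:main}. In Section \ref{sec:general} we admit other interactions and an external potential. Appendix \ref{app:kato} recalls a proof of the smoothing estimate for a free particle.

\section{The setup} \label{sec:setup}
\subsection{Observables and dynamics}
Let $\cH \deq L^2(\R^3)$ and $\cH^{(n)}_+ \deq P_+ \cH^{\otimes n}$, where $P_+$ is the symmetrizing projector. Until Section \ref{sec:general} we take
\begin{equation*}
h \;=\; -\Delta\,, \qquad w(x) \;=\; \kappa \abs{x}^{-1}\,, \qquad \kappa \in \R\,.
\end{equation*}
On $\cH^{\otimes n}$, let $W_{ij} = W_{ji}$ be multiplication by $w(x_i - x_j)$, and let $H_0 \deq \sum_{i=1}^n h_i$. For $S \subset [n] \deq \{1, \dots, n\}$ set
\begin{equation*}
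H(S,g) \;\deq\; H_0 + g \sum_{i,j \in S,\; i<j} W_{ij}\,.
\end{equation*}
The Hamiltonian $H_N$ of the gas with coupling constant $1/N$ acts on $\cH^{(n)}_+$ as $H([n], 1/N)$.

We extend operators on $\cH^{(p)}_+$ by zero to $\cH^{\otimes p}$, and regard operators on $\cH^{\otimes p}$ as acting on the first $p$ factors of $\cH^{\otimes n}$. To $a \in \cB(\cH^{(p)}_+)$ belong a classical and a quantum observable,
\begin{equation} \label{observables}
\A(a)(\psi) \;\deq\; \scalar{\psi^{\otimes p}}{a \, \psi^{\otimes p}}\,, \qquad
\widehat{\A}_N(a) \bigr|_{\cH^{(n)}_+} \;\deq\; \frac{(n)_p}{N^p} \, P_+ a P_+\,.
\end{equation}
Here $(n)_p \deq n (n-1) \cdots (n-p+1)$, and the second expression is zero for $n < p$. The linear span of the functions $\A(a)$, over all $p$ and $a$, is denoted by $\mathfrak{A}$. \emph{Wick quantization} is the linear map $A \mapsto \widehat{A}_N$ on $\mathfrak{A}$ that sends $\A(a)$ to $\widehat{\A}_N(a)$.

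The classical dynamics is given by the Hartree equation
\begin{equation} \label{Hartree}
\psi(t) \;=\; \ee^{-\ii t h} \psi - \ii \int_0^t \dd s \; \ee^{-\ii (t-s) h} \, (w * \abs{\psi(s)}^2) \psi(s)\,,
\end{equation}
with a Bochner integral in $\cH$. Its flow $\phi^t : \psi \mapsto \psi(t)$ is constructed in Lemma \ref{lem:Hartree}. As in \cite{FKS}, we write
\begin{equation*}
\alpha^t A \;\deq\; A \circ \phi^t\,, \qquad \widehat{\alpha}^t \widehat{A}_N \;\deq\; \ee^{\ii t H_N} \widehat{A}_N \, \ee^{-\ii t H_N}\,, \qquad B_\nu \;\deq\; \{\psi \in \cH : \norm{\psi}^2 \leq \nu\}\,.
\end{equation*}
Complex conjugation reverses time in both evolutions, so all proofs are given for $t \geq 0$.

\subsection{Duhamel's formula}
Let $L$ be $H_0$ plus a real linear combination of the $W_{ij}$. Each $W_{ij}$ is infinitesimally $H_0$-bounded, so $L$ is self-adjoint on the Sobolev space $\cD \deq H^2(\R^{3n})$ \cite[Section X.2]{ReedSimon}. We write $(\ii \partial_s - L) \Psi = F$ to mean that $F$ is locally integrable with values in $\cH^{\otimes n}$ and
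\begin{equation} \label{Duhamel}
\Psi(s) \;=\; \ee^{-\ii s L} \Psi(0) - \ii \int_0^s \dd r \; \ee^{-\ii (s-r) L} F(r)\,.
\end{equation}
Interaction terms may be moved from one side to the other: if $L'$ is another such operator and $(L - L') \Psi$ is locally integrable, then $(\ii \partial_s - L') \Psi = F + (L - L') \Psi$. To see this, differentiate $\scalar{\ee^{\ii s L} \ee^{-\ii s L'} f}{\ee^{\ii s L} \Psi(s)}$ for $f \in \cD$.

Given two paths $\Phi(s)$ and $\Psi(s)$, a bounded operator $Y$ and a real multiplication operator $U$, we abbreviate
\begin{equation*}
\avg{Y}_s \deq \scalar{\Phi(s)}{Y \Psi(s)}\,, \qquad
\avg{[U,Y]}_s \deq \scalar{U \Phi(s)}{Y \Psi(s)} - \scalar{\Phi(s)}{Y U \Psi(s)}\,.
\end{equation*}
All commutators are understood in this sense, so that $Y$ need not preserve any domain. They vanish when $U$ and $Y$ act on disjoint sets of particles.

Suppose that both paths solve $(\ii \partial_s - L) \Psi = U(s) \Psi$, and let $Y(t) = \ee^{\ii t L} Y \ee^{-\ii t L}$. Then $\avg{Y(t-s)}_s = \scalar{\ee^{\ii s L} \Phi(s)}{Y(t) \, \ee^{\ii s L} \Psi(s)}$ is absolutely continuous in $s$, and \eqref{Duhamel} gives
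\begin{equation} \label{derivative}
\frac{\dd}{\dd s} \avg{Y(t-s)}_s \;=\; \ii \, \avg{[U(s), Y(t-s)]}_s\,.
\end{equation}

\section{Kato smoothing} \label{sec:smoothing}
\subsection{The free evolution}
Dispersion enters only through the classical inequality \cite{KY,Simon}
\begin{equation} \label{Kato}
\int_\R \dd s \; \normb{\abs{x}^{-1} \ee^{\ii s \Delta} f}^2 \;\leq\; \pi \norm{f}^2\,, \qquad f \in L^2(\R^3)\,;
\end{equation}
see Appendix \ref{app:kato}. In the coordinates $\xi = x_i - x_j$ and $\zeta = (x_i + x_j)/2$ we have $h_i + h_j = -2 \Delta_\xi - \Delta_\zeta/2$, and $\Delta_\zeta$ commutes with $W_{ij}$. Applying \eqref{Kato} in the variable $\xi$ and integrating over the other variables, we find
\begin{equation*}
\int_\R \dd s \; \normb{W_{ij} \, \ee^{-\ii s (h_i + h_j)} \Phi}^2 \;\leq\; \frac{\pi \kappa^2}{2} \norm{\Phi}^2\,, \qquad \Phi \in \cH^{\otimes n}\,.
\end{equation*}
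From now on we fix $\nu > 0$, and a time $\tau > 0$ with $288 \pi \kappa^2 \nu^2 \tau \leq 1$. The Cauchy--Schwarz inequality yields
\begin{equation} \label{free smoothing}
\int_0^\tau \dd s \; \normb{W_{ij} \, \ee^{-\ii s (h_i + h_j)} \Phi} \;\leq\; \eta \norm{\Phi}\,, \qquad \eta \;\deq\; \frac{1}{24 \nu}\,.
\end{equation}

Suppose that no interaction term of $L$ involves particle $i$ or particle $j$. Then $\ee^{-\ii s L}$ is the product of $\ee^{-\ii s (h_i + h_j)}$ and a unitary operator on the other particles, which does not affect the norm in \eqref{free smoothing}. By \eqref{Duhamel} and Minkowski's inequality, $(\ii \partial_s - L) \Psi = F$ therefore implies
\begin{equation} \label{source}
\int_0^\tau \dd s \; \norm{W_{ij} \Psi(s)} \;\leq\; \eta \biggl( \norm{\Psi(0)} + \int_0^\tau \dd s \; \norm{F(s)} \biggr)\,.
\end{equation}

\subsection{The interacting evolution}
Call a path $\Psi(s)$ of unit vectors \emph{regular} if $\int_J \dd s \, \norm{W_{ij} \Psi(s)} \leq 2 \eta$ for all $i \neq j$ and all intervals $J$ of length at most $\tau$. Between two regular paths the interaction behaves like a bounded operator: for such $J$ and any strongly continuous family $Y(s)$,
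\begin{equation} \label{commutator bound}
\int_J \dd s \; \absb{\avg{[W_{ij}, Y(s)]}_s} \;\leq\; 4 \eta \, \sup_{s \in J} \norm{Y(s)}\,.
\end{equation}

\begin{lemma} \label{lem:smoothing}
Let $H = H(S,g)$ with $g \geq 0$ and $g \abs{S} \leq \nu$. Then $\ee^{-\ii s H} \Psi$ is regular for every unit vector $\Psi \in \cD$.
\end{lemma}
\begin{proof}
By the group property it suffices to consider $J = [0,\tau]$. The number
\begin{equation*}
Q \;\deq\; \max_{i \neq j} \int_0^\tau \dd s \; \norm{W_{ij} \, \ee^{-\ii s H} \Psi}
\end{equation*}
is finite because $\Psi \in \cD$. Given $i \neq j$, let $L$ be obtained from $H$ by deleting the interaction terms that involve $i$ or $j$. There are at most $2 \abs{S}$ of them. Hence \eqref{source}, with $F(s) = (H - L) \ee^{-\ii s H} \Psi$, gives $Q \leq \eta (1 + 2 \nu Q) = \eta + Q/12$.
\end{proof}

\subsection{The Hartree equation}
The same inequality \eqref{source} gives the well-known existence of the Hartree flow, together with the bound that we need.

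\begin{lemma} \label{lem:Hartree}
For $\psi \in B_\nu$, equation \eqref{Hartree} has a unique global solution, and $\norm{\psi(t)} = \norm{\psi}$. If $\psi \neq 0$, the path $(\psi(s)/\norm{\psi})^{\otimes n}$ is regular for every $n$.
\end{lemma}
\begin{proof}
Every solution has constant norm, because $w * \abs{\psi(s)}^2$ is real. We may thus assume $\psi \neq 0$. Let $\cX$ be the Banach space of paths $u : [0,\tau] \to \cH$ with $(\ii \partial_s - h) u = F$ for some integrable $F$. Its norm is $\norm{u}_\cX \deq m_u(\tau)$, where
\begin{equation*}
m_u(s) \;\deq\; \norm{u(0)} + \int_0^s \dd r \; \norm{F(r)} \;\geq\; \norm{u(s)}\,.
\end{equation*}
The path $u_1 \otimes u_2$ has the source $F_1 \otimes u_2 + u_1 \otimes F_2$, whose norm is at most $\partial_s (m_{u_1} m_{u_2})$. So \eqref{source} gives
\begin{equation} \label{bilinear}
\int_0^\tau \dd s \; \norm{W_{12} \, u_1 \otimes u_2} \;\leq\; \eta \norm{u_1}_\cX \norm{u_2}_\cX\,.
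\end{equation}
By Cauchy--Schwarz, $\norm{(w * (\bar{u}_3 u_2)) u_1} \leq \norm{u_3} \, \norm{W_{12} \, u_1 \otimes u_2}$, and the integral of this quantity over $[0,\tau]$ is at most $\eta \norm{u_1}_\cX \norm{u_2}_\cX \norm{u_3}_\cX$.

Let $\rho \deq \sqrt{2} \norm{\psi}$. Since $\norm{\psi} + \eta \rho^3 \leq \rho$ and $3 \eta \rho^2 \leq 1/4$, the right side of \eqref{Hartree} is a contraction of the closed ball of radius $\rho$ in $\cX$. This gives a solution on $[0,\tau]$. It also gives uniqueness, because the argument applies to shorter intervals, and on a short enough interval any solution lies in the ball. By conservation of the norm we may restart at any time. Thus the solution is global, and \eqref{bilinear} bounds the integral of $\norm{W_{12} \, \psi(s)^{\otimes 2}}$ over any interval of length $\tau$ by $\eta \rho^2 = 2 \eta \norm{\psi}^2$.
\end{proof}

\section{Removing particles} \label{sec:removal}
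Fix $a \in \cB(\cH^{(p)}_+)$ with $p \geq 1$, an integer $M \geq p$, and $\lambda \in [0,\nu]$. Put $g \deq \lambda/M$. For $S \subset [M]$ define, on $\cH^{\otimes M}$,
\begin{equation} \label{def X}
X_S(t) \;\deq\; \binom{M}{p}^{-1} \sum_{I \subset S,\; \abs{I} = p} \ee^{\ii t H(S,g)} \, a_I \, \ee^{-\ii t H(S,g)}\,,
\end{equation}
where $a_I$ is $a$ acting on the particles in $I$. Note that neither the normalization nor the coupling constant depends on $S$, and that $X_S(t)$ acts only on the particles in $S$.

For any family $(Y_S)_{S \subset [M]}$, the effect of removing particle $j$ is
\begin{equation*}
D_j Y_S \;\deq\; Y_S - Y_{S \setminus \{j\}}\,.
\end{equation*}
The operations $D_j$ on families commute, $D_j D_j = D_j$, and $D_j Y_S = 0$ for $j \notin S$. Suppose that each $Y_S$ acts only on the particles in $S$, as is the case for $X_S$ and $D_i X_S$. Then
\begin{equation} \label{locality}
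\avg{[W_{jk}, Y_S]}_s \;=\; \avg{[W_{jk}, D_k Y_S]}_s \qquad \text{if } j \notin S\,,
\end{equation}
because $Y_{S \setminus \{k\}}$ acts on neither $j$ nor $k$.

Let $J_0 \deq \{0\}$ and $J_m \deq [(m-1) \tau, m \tau]$ for $m \geq 1$. Define
\begin{equation*}
c_m \deq \sup \norm{D_j X_S(t)}\,, \qquad d_m \deq \sup \norm{D_i D_j X_S(t)}\,, \qquad \delta_m \deq M c_m + M (M-1) d_m\,,
\end{equation*}
where the suprema are over $t \in J_m$, $S \subset [M]$, $j \in [M]$ and, in $d_m$, $i \in [M] \setminus \{j\}$. (For $M = 1$ set $d_m \deq 0$.) These numbers are finite, since $\norm{X_S(t)} \leq \norm{a}$.

\begin{lemma} \label{lem:differences}
For all $m \geq 0$ we have $\delta_m \leq 2^m p^2 \norm{a}$.
\end{lemma}
\begin{proof}
At $t = 0$, the operation $D_j$ selects the terms of \eqref{def X} with $j \in I$. Hence $c_0 \leq \frac{p}{M} \norm{a}$ and $M (M-1) d_0 \leq p (p-1) \norm{a}$, so that $\delta_0 \leq p^2 \norm{a}$.

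Now let $m \geq 1$ and $t \in J_m$, and fix $S$. Let $\Phi(s)$ and $\Psi(s)$ evolve under $H(S,g)$ from arbitrary unit vectors in $\cD$. They are regular by Lemma \ref{lem:smoothing}. In what follows, all operators $X_T$ are evaluated at time $t - s$. Set $U_j \deq g \sum_{k \in S \setminus \{j\}} W_{jk}$. For $T \subset S$, \eqref{derivative} gives
\begin{equation*}
\frac{\dd}{\dd s} \avg{X_T}_s \;=\; \ii \avg{[H(S,g) - H(T,g), X_T]}_s \;=\; \ii \sum_{j \in S \setminus T} \avg{[U_j, X_T]}_s\,.
\end{equation*}
The last sum counts the pairs inside $S \setminus T$ twice, but their commutators with $X_T$ vanish. Taking differences and using \eqref{locality}, we obtain, for distinct $i,j \in S$,
\begin{align*}
\frac{\dd}{\dd s} \avg{D_j X_S}_s &\;=\; -\ii \avg{[U_j, X_{S \setminus \{j\}}]}_s \;=\; -\ii g \sum_{k \in S \setminus \{j\}} \avg{[W_{jk}, D_k X_{S \setminus \{j\}}]}_s\,,
\\
\frac{\dd}{\dd s} \avg{D_i D_j X_S}_s &\;=\; -\ii \avg{[U_j, X_{S \setminus \{j\}} - X_{S \setminus \{i,j\}}]}_s + (i \leftrightarrow j)
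\\
&\;=\; -\ii g \sum_{k \in S \setminus \{j\}} \avg{[W_{jk}, D_k D_i X_{S \setminus \{j\}}]}_s + (i \leftrightarrow j)\,.
\end{align*}
No third differences appear, and the term $k = i$ of the last sum is a first difference. We integrate from $s = 0$ to $s = t - (m-1) \tau$, where $t - s \in J_{m-1}$. Using \eqref{commutator bound} with $4 \eta g \leq 1/(6M)$, and taking suprema, we get
\begin{equation*}
c_m \;\leq\; c_{m-1} + \frac{c_m}{6}\,, \qquad d_m \;\leq\; d_{m-1} + \frac{c_m + M d_m}{3M}\,.
\end{equation*}
Therefore $\delta_m \leq \delta_{m-1} + \delta_m/6 + \delta_m/3$, that is, $\delta_m \leq 2 \delta_{m-1}$.
\end{proof}

\section{The mean-field limit} \label{sec:limit}
\subsection{Comparison with a system of $M$ particles}
To display the parameters, we write $a^\lambda_M(t)$ for the operator $X_{[M]}(t)$ of \eqref{def X}. It commutes with permutations of the $M$ particles. By \eqref{observables},
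\begin{equation} \label{Heisenberg}
\widehat{\alpha}^t \widehat{\A}_N(a) \;=\; \frac{(n)_p}{N^p} \, a^{n/N}_n(t) \qquad \text{on } \cH^{(n)}_+\,, \quad p \leq n \leq \nu N\,.
\end{equation}

\begin{lemma} \label{lem:comparison}
Let $a \in \cB(\cH^{(p)}_+)$, $M \geq p \geq 1$, $0 < \lambda \leq \nu$ and $t \in \R$. Set
\begin{equation*}
E_M(t) \;\deq\; 2^{\abs{t}/\tau} \, \frac{p^2}{M} \, \norm{a}\,.
\end{equation*}
\begin{itemize}
\item[(i)] For every $n \geq M$ we have, on $\cH^{\otimes n}$,
\begin{equation*}
\normb{P_+ \bigl( a^\lambda_n(t) - a^\lambda_M(t) \bigr) P_+} \;\leq\; E_M(t)\,.
\end{equation*}
\item[(ii)] If $\norm{\psi}^2 = \lambda$ and $u(s) \deq \lambda^{-1/2} \phi^s(\psi)$, then
\begin{equation*}
\absb{\scalar{u(t)^{\otimes p}}{a \, u(t)^{\otimes p}} - \scalar{u(0)^{\otimes M}}{a^\lambda_M(t) \, u(0)^{\otimes M}}} \;\leq\; E_M(t)\,.
\end{equation*}
\end{itemize}
\end{lemma}
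\begin{proof}
Write $X$, $X^j$ and $X^{ij}$ for $X_S(t-s)$ with $S = [M]$, $[M] \setminus \{j\}$ and $[M] \setminus \{i,j\}$, respectively. The indices $i,j$ range over $[M]$, and $\star \deq M + 1$ labels one additional particle. Recall that $g = \lambda/M$.

For (i) we may assume $n > M$. Let $\Phi(s)$ and $\Psi(s)$ evolve under $H([n], \lambda/n)$ from symmetric unit vectors in $\cD$. Apply \eqref{derivative} with $L = H([M], g)$. Pairs outside $[M]$ do not contribute, and by symmetry each of the $n - M$ particles outside $[M]$ contributes as much as particle $\star$. With $\theta \deq 1 - M/n$ we have $(n-M) \lambda/n = \theta g M$ and $\lambda/n - g = -\theta g$. Thus
\begin{equation} \label{def R}
\frac{\dd}{\dd s} \avg{X}_s \;=\; \ii \theta g \, R(s)\,, \qquad R(s) \;\deq\; M \sum_{i} \avg{[W_{i \star}, X]}_s - \sum_{i<j} \avg{[W_{ij}, X]}_s\,.
\end{equation}

For (ii), apply \eqref{derivative} to the path $u(s)^{\otimes M}$, with $L = H([M], g)$ and
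\begin{equation*}
U(s) \;=\; \lambda \sum_i (w * \abs{u(s)}^2)(x_i) - g \sum_{i<j} W_{ij}\,.
\end{equation*}
Lemma \ref{lem:Hartree} provides the required integrability. Now $(w * \abs{u}^2)(x_i)$ is the expectation of $W_{i \star}$ when particle $\star$ is in the state $u$. Hence \eqref{def R} holds again, with $\theta = 1$ and $\Phi(s) = \Psi(s) = u(s)^{\otimes (M+1)}$.

In both cases the paths are symmetric and regular. Symmetry gives $\avg{X_{[M]}(0)}_t = \avg{a}_t$, so the integral of \eqref{def R} over $[0,t]$ equals $\avg{a}_t - \avg{a^\lambda_M(t)}_0$. This is the matrix element that we have to estimate. It therefore suffices to show that $g \int_0^t \dd s \, \abs{R(s)} \leq E_M(t)$.

The two sums in $R(s)$ nearly cancel. For $i \neq j$ write
\begin{equation*}
X \;=\; X^j + X^i - X^{ij} + D_i D_j X\,.
\end{equation*}
The commutator of $W_{ij}$ with $X^{ij}$ vanishes. The operator $X^j$ acts on neither $j$ nor $\star$, so exchanging these two particles gives $\avg{[W_{ij}, X^j]}_s = \avg{[W_{i \star}, X^j]}_s$. The same holds with the roles of $i$ and $j$ reversed. Since also $\avg{[W_{i \star}, X^i]}_s = 0$, we find
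\begin{equation*}
\sum_{i<j} \avg{[W_{ij}, X]}_s \;=\; \sum_{i,j} \avg{[W_{i \star}, X^j]}_s + \sum_{i<j} \avg{[W_{ij}, D_i D_j X]}_s\,,
\end{equation*}
where the first sum on the right includes $i = j$. We insert this into $R(s)$, write $X - X^j = D_j X$, and use \eqref{locality} with $\star \notin [M]$. The result is the identity
\begin{equation} \label{key identity}
R(s) \;=\; \sum_{i,j} \avg{[W_{i \star}, D_i D_j X]}_s - \sum_{i<j} \avg{[W_{ij}, D_i D_j X]}_s\,.
\end{equation}

The first sum contains $M$ first differences and $M(M-1)$ second differences, and the second sum contains $M(M-1)/2$ second differences. By \eqref{commutator bound}, the times $s$ with $t - s \in J_m$ thus contribute at most $4 \eta \cdot \frac{3}{2} \delta_m$ to the integral of $\abs{R}$. Since $4 \eta g \leq 1/(6M)$, Lemma \ref{lem:differences} yields
\begin{equation*}
g \int_0^t \dd s \; \abs{R(s)} \;\leq\; \frac{p^2 \norm{a}}{4M} \sum_{m=1}^{\lceil t/\tau \rceil} 2^m \;\leq\; E_M(t)\,. \qedhere
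\end{equation*}
\end{proof}

\subsection{The Egorov-type theorem}
We come to the main result. Its case $n = \nu N$ is Theorem 7.2 of \cite{FKS}.

\begin{theorem} \label{thm:main}
For all $A \in \mathfrak{A}$ and $\nu, \epsilon > 0$ there is a family $(A(t))_{t \in \R}$ in $\mathfrak{A}$ satisfying
\begin{equation} \label{main classical}
\sup_{t \in \R} \, \sup_{\psi \in B_\nu} \absb{(\alpha^t A)(\psi) - A(t)(\psi)} \;\leq\; \epsilon
\end{equation}
and, for all $t \in \R$, all $N > 0$ and all particle numbers $n \leq \nu N$,
\begin{equation} \label{main quantum}
\Bigl\lVert \bigl( \widehat{\alpha}^t \widehat{A}_N - \widehat{A(t)}_N \bigr) \bigr|_{\cH^{(n)}_+} \Bigr\rVert \;\leq\; \epsilon + \frac{C(\epsilon, \nu, t, A)}{N}\,.
\end{equation}
\end{theorem}
\begin{proof}
Constant observables do not evolve, so by linearity we may take $A = \A(a)$ with $a \in \cB(\cH^{(p)}_+)$ and $p \geq 1$. Fix $t$, and choose $M \geq p$ so large that $\nu^p E_M(t) \leq \epsilon/2$. Consider
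\begin{equation*}
f(\lambda) \;\deq\; \lambda^p \, a^\lambda_M(t) \bigr|_{\cH^{(M)}_+}\,, \qquad \lambda \in [0,\nu]\,.
\end{equation*}
By \eqref{Duhamel} and Lemma \ref{lem:smoothing}, $\ee^{-\ii t H([M], \lambda/M)}$ is Lipschitz continuous in $\lambda$ in operator norm. Thus $f$ is norm continuous, and $f(0) = 0$. The Bernstein polynomials of $x \mapsto f(x^{1/M})$ converge uniformly on $[0, \nu^M]$ and vanish at $x = 0$. Substituting $x = \lambda^M$, we obtain a polynomial
\begin{equation*}
q(\lambda) \;=\; \sum_{k=M}^K \lambda^k b_k\,, \qquad b_k \in \cB(\cH^{(M)}_+)\,, \qquad \sup_{\lambda \in [0,\nu]} \norm{f(\lambda) - q(\lambda)} \;\leq\; \frac{\epsilon}{2}\,.
\end{equation*}
Let $b^{(k)}$ be the operator $P_+ b_k P_+$ on $\cH^{(k)}_+$, and define
\begin{equation*}
A(t) \;\deq\; \sum_{k=M}^K \A(b^{(k)}) \;\in\; \mathfrak{A}\,.
\end{equation*}

Let $\psi = \sqrt{\lambda} \, u$ with $\norm{u} = 1$ and $0 < \lambda \leq \nu$. Then $A(t)(\psi) = \scalar{u^{\otimes M}}{q(\lambda) u^{\otimes M}}$. By Lemma \ref{lem:comparison} (ii), $(\alpha^t A)(\psi)$ differs from $\scalar{u^{\otimes M}}{f(\lambda) u^{\otimes M}}$ by at most $\epsilon/2$. As both functions vanish at $\psi = 0$, this proves \eqref{main classical}.

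For \eqref{main quantum}, put $\lambda \deq n/N$. If $n < K$, then $(n)_k / N^k \leq K \nu^{k-1}/N$ for all $k \geq 1$, so both operators have norm at most $C/N$. If $n \geq K$, we use $\abs{(n)_k / N^k - \lambda^k} \leq k^2 \nu^{k-1}/N$ in \eqref{Heisenberg} and \eqref{observables}. This gives, on $\cH^{(n)}_+$ and uniformly in $n$,
\begin{equation*}
\widehat{\alpha}^t \widehat{A}_N \;=\; \lambda^p a^\lambda_n(t) + O(N^{-1})\,, \qquad \widehat{A(t)}_N \;=\; P_+ q(\lambda) P_+ + O(N^{-1})\,.
\end{equation*}
Both leading terms are within $\epsilon/2$ of $P_+ f(\lambda) P_+$, the first by Lemma \ref{lem:comparison} (i) and the second by the choice of $q$.
\end{proof}

For coherent states no intermediate system is needed, and we may take $M = N$. In the next two statements $\tau$ is the time belonging to $\nu = 1$. They contain Theorem 7.3 and Corollary 7.4 of \cite{FKS}, with the exponent $\beta = 1$.

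\begin{theorem} \label{thm:coherent}
Let $\psi(t)$ solve \eqref{Hartree} with $\norm{\psi} = 1$. For all $a \in \cB(\cH^{(p)}_+)$, all integers $N \geq 1$ and all $t \in \R$,
\begin{equation*}
\absb{\scalar{\psi^{\otimes N}}{\ee^{\ii t H_N} \widehat{\A}_N(a) \, \ee^{-\ii t H_N} \psi^{\otimes N}} - \scalar{\psi(t)^{\otimes p}}{a \, \psi(t)^{\otimes p}}} \;\leq\; \bigl( 1 + 2^{\abs{t}/\tau} \bigr) \frac{p^2}{N} \norm{a}\,.
\end{equation*}
\end{theorem}
\begin{proof}
For $N < p$ the left side is at most $\norm{a}$. For $N \geq p$, combine \eqref{Heisenberg}, the bound $\abs{(N)_p/N^p - 1} \leq p^2/N$, and Lemma \ref{lem:comparison} (ii) with $M = N$ and $\lambda = 1$.
\end{proof}

\begin{corollary} \label{cor:density}
Let $\psi(t)$ be as above, and let $\Gamma^{(p)}_N(t)$ be the $p$-particle reduced density matrix, of trace one, of $\ee^{-\ii t H_N} \psi^{\otimes N}$. For $1 \leq p \leq N$ and $t \in \R$,
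\begin{equation*}
\tr \Bigl\lvert \Gamma^{(p)}_N(t) - \bigl( \lvert \psi(t) \rangle \langle \psi(t) \rvert \bigr)^{\otimes p} \Bigr\rvert \;\leq\; 2^{\abs{t}/\tau} \, \frac{p^2}{N}\,.
\end{equation*}
\end{corollary}
\begin{proof}
We have $\tr \bigl( a \, \Gamma^{(p)}_N(t) \bigr) = \scalar{\psi^{\otimes N}}{a^1_N(t) \psi^{\otimes N}}$. Take the supremum over $\norm{a} \leq 1$ in Lemma \ref{lem:comparison} (ii).
\end{proof}

\begin{remark} \label{rem:product}
An observable can be small on all product states and still have a quantization of norm close to one. This is why Theorem \ref{thm:main} requires part (i) of Lemma \ref{lem:comparison}. The standard example uses antisymmetric states; compare \cite{CKMR}. Write $\cH \cong \cK \otimes \cK$, and let $a$ be the projector onto $\wedge^p \cK \otimes \wedge^p \cK \subset \cH^{(p)}_+$. Then $\A(a)(\psi)$ is the $p$-th elementary symmetric function of the squared Schmidt coefficients of $\psi$, so $0 \leq \A(a) \leq 1/p!$ on $B_1$. But on $\wedge^N \cK \otimes \wedge^N \cK \subset \cH^{(N)}_+$ the operator $\widehat{\A}_N(a)$ equals $(N)_p/N^p$, which tends to $1$.
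\end{remark}

\section{Some generalizations} \label{sec:general}
Let now $h = -\Delta + v$, and suppose, as in Section 8 of \cite{FKS}, that
\begin{equation*}
v, w \;\in\; L^{3,\infty}(\R^3) + L^\infty(\R^3)
\end{equation*}
are real and that $w$ is even. Here $L^{r,q}$ denotes the Lorentz spaces, so that $L^{3,\infty}$ is weak $L^3$. Since $L^{3,\infty} \subset L^2 + L^\infty$, both potentials are infinitesimally bounded with respect to the Laplacian, and Section \ref{sec:setup} is unchanged. After that section we used the form of $h$ and $w$ only to obtain \eqref{free smoothing}.

\begin{lemma}
For each $\nu > 0$ there is a $\tau > 0$, depending only on $\nu$, $v$ and $w$, for which \eqref{free smoothing} holds.
\end{lemma}
\begin{proof}
We use two standard inequalities on $\R^3$, the endpoint Strichartz estimate \cite[Theorem 10.1]{KT} and H\"older's inequality for Lorentz spaces \cite{ONeil}:
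\begin{equation*}
\int_\R \dd s \; \norm{\ee^{\ii s \Delta} f}_{L^{6,2}}^2 \;\leq\; C \norm{f}_{L^2}^2\,, \qquad \norm{f_1 f_2}_{L^2} \;\leq\; C \norm{f_1}_{L^{3,\infty}} \norm{f_2}_{L^{6,2}}\,.
\end{equation*}
They show that \eqref{Kato} holds on the time interval $[0,2]$, with another constant, if $\abs{x}^{-1}$ is replaced by $v$ or $w$. Let $U$ be one of $v(x_i)$, $v(x_j)$ and $W_{ij}$. Arguing as in Section \ref{sec:smoothing}, in the variable $x_i$, $x_j$ or $\xi$, we get for $\tau \leq 1$
\begin{equation*}
\int_0^\tau \dd s \; \normb{U \ee^{\ii s (\Delta_i + \Delta_j)} \Phi} \;\leq\; C_{v,w} \sqrt{\tau} \, \norm{\Phi}\,.
\end{equation*}
For $\Phi \in \cD$, let $Q < \infty$ be the largest of the three integrals $\int_0^\tau \dd s \, \norm{U \ee^{-\ii s (h_i + h_j)} \Phi}$. Duhamel's formula, with $v(x_i) + v(x_j)$ as the perturbation, gives $Q \leq C_{v,w} \sqrt{\tau} \, (\norm{\Phi} + 2Q)$. For small $\tau$ this implies $Q \leq \eta \norm{\Phi}$. The bound extends to all $\Phi$ by density and Fatou's lemma.
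\end{proof}

With this $\tau$, Theorems \ref{thm:main} and \ref{thm:coherent} and Corollary \ref{cor:density} hold for all such $v$ and $w$, with the same proofs.

\appendix
\section{Kato's inequality} \label{app:kato}
For completeness we prove \eqref{Kato}. The computation is standard; see \cite{Simon} and \cite[Section 6.1]{FKS} for versions of it. By density we may take $f$ to be a Schwartz function. Let $\widehat{f}$ be its unitary Fourier transform, and set
\begin{equation*}
T_r(x) \deq \int_{S^2} \dd \omega \; \ee^{\ii r x \cdot \omega} \widehat{f}(r \omega)\,, \qquad \text{so that} \qquad \ee^{\ii s \Delta} f(x) = \frac{1}{(2\pi)^{3/2}} \int_0^\infty \dd r \; \ee^{-\ii s r^2} r^2 \, T_r(x)\,.
\end{equation*}
Plancherel's theorem in the variables $s$ and $r^2$ gives
\begin{equation} \label{Plancherel}
\int_\R \dd s \; \abs{\ee^{\ii s \Delta} f(x)}^2 \;=\; \frac{1}{8 \pi^2} \int_0^\infty \dd r \; r^3 \abs{T_r(x)}^2\,.
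\end{equation}
Next write $\abs{x}^{-2} = \int_0^\infty \dd \mu \, \ee^{-\mu \abs{x}^2}$, perform the Gaussian integral over $x$, and use the inequality $2 \abs{\widehat{f}(r \omega) \widehat{f}(r \omega')} \leq \abs{\widehat{f}(r \omega)}^2 + \abs{\widehat{f}(r \omega')}^2$. This yields
\begin{align*}
\int \dd x \; \frac{\abs{T_r(x)}^2}{\abs{x}^2}
&\;\leq\; \int \dd \omega \, \dd \omega' \; \abs{\widehat{f}(r \omega)}^2 \int_0^\infty \dd \mu \; \Bigl( \frac{\pi}{\mu} \Bigr)^{3/2} \ee^{-r^2 \abs{\omega - \omega'}^2/(4 \mu)}
\\
&\;=\; \int \dd \omega \, \dd \omega' \; \frac{2 \pi^2 \abs{\widehat{f}(r \omega)}^2}{r \abs{\omega - \omega'}}
\;=\; \frac{8 \pi^3}{r} \int \dd \omega \; \abs{\widehat{f}(r \omega)}^2\,,
\end{align*}
since $\int_{S^2} \dd \omega' \, \abs{\omega - \omega'}^{-1} = 4 \pi$. Multiplying \eqref{Plancherel} by $\abs{x}^{-2}$ and integrating over $x$, we arrive at \eqref{Kato}.

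\begin{thebibliography}{99}
\bibitem{An} I.~Anapolitanos, \emph{Rate of convergence towards the Hartree--von Neumann limit in the mean-field regime}, Lett. Math. Phys. \textbf{98} (2011), 1--31.
\bibitem{BDJ} D.~Bresch, M.~Duerinckx and P.-E.~Jabin, \emph{A duality method for mean-field limits with singular interactions}, arXiv:2402.04695.
\bibitem{CLL} L.~Chen, J.~O.~Lee and J.~Lee, \emph{Rate of convergence towards Hartree dynamics with singular interaction potential}, J. Math. Phys. \textbf{59} (2018), 031902; arXiv:1708.07278.
\bibitem{CLS} L.~Chen, J.~O.~Lee and B.~Schlein, \emph{Rate of convergence towards Hartree dynamics}, J. Stat. Phys. \textbf{144} (2011), 872--903; arXiv:1103.0948.
\bibitem{CKMR} M.~Christandl, R.~K\"onig, G.~Mitchison and R.~Renner, \emph{One-and-a-half quantum de Finetti theorems}, Commun. Math. Phys. \textbf{273} (2007), 473--498.
\bibitem{Due} M.~Duerinckx, \emph{On the size of chaos via Glauber calculus in the classical mean-field dynamics}, Commun. Math. Phys. \textbf{382} (2021), 613--653.
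\bibitem{DW} N.~G.~Duffield and R.~F.~Werner, \emph{Mean-field dynamical semigroups on $C^*$-algebras}, Rev. Math. Phys. \textbf{4} (1992), 383--424.
\bibitem{ES} L.~Erd\H{o}s and B.~Schlein, \emph{Quantum dynamics with mean field interactions: a new approach}, J. Stat. Phys. \textbf{134} (2009), 859--870; arXiv:0804.3774.
\bibitem{EY} L.~Erd\H{o}s and H.-T.~Yau, \emph{Derivation of the nonlinear Schr\"odinger equation from a many body Coulomb system}, Adv. Theor. Math. Phys. \textbf{5} (2001), 1169--1205.
\bibitem{FGS} J.~Fr\"ohlich, S.~Graffi and S.~Schwarz, \emph{Mean-field- and classical limit of many-body Schr\"odinger dynamics for bosons}, Commun. Math. Phys. \textbf{271} (2007), 681--697.
\bibitem{FKP} J.~Fr\"ohlich, A.~Knowles and A.~Pizzo, \emph{Atomism and quantization}, J. Phys. A \textbf{40} (2007), 3033--3045.
\bibitem{FKS} J.~Fr\"ohlich, A.~Knowles and S.~Schwarz, \emph{On the mean-field limit of bosons with Coulomb two-body interaction}, Commun. Math. Phys. \textbf{288} (2009), 1023--1059; arXiv:0805.4299.
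\bibitem{Ger} V.~I.~Gerasimenko, \emph{Introduction to the theory of evolution equations of quantum many-particle systems}, arXiv:1111.2767.
\bibitem{Hepp} K.~Hepp, \emph{The classical limit for quantum mechanical correlation functions}, Commun. Math. Phys. \textbf{35} (1974), 265--277.
\bibitem{IO} R.~J.~Iorio and M.~O'Carroll, \emph{Asymptotic completeness for multi-particle Schroedinger Hamiltonians with weak potentials}, Commun. Math. Phys. \textbf{27} (1972), 137--145.
\bibitem{Kato} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.
\bibitem{KY} T.~Kato and K.~Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. \textbf{1} (1989), 481--496.
\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.
\bibitem{KP} A.~Knowles and P.~Pickl, \emph{Mean-field dynamics: singular potentials and rate of convergence}, Commun. Math. Phys. \textbf{298} (2010), 101--138; arXiv:0907.4313.
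\bibitem{ONeil} R.~O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. \textbf{30} (1963), 129--142.
\bibitem{PPS} T.~Paul, M.~Pulvirenti and S.~Simonella, \emph{On the size of chaos in the mean field dynamics}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 285--317; arXiv:1708.07701.
\bibitem{Pickl} P.~Pickl, \emph{A simple derivation of mean field limits for quantum systems}, Lett. Math. Phys. \textbf{97} (2011), 151--164.
\bibitem{ReedSimon} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.
\bibitem{RS} I.~Rodnianski and B.~Schlein, \emph{Quantum fluctuations and rate of convergence towards mean field dynamics}, Commun. Math. Phys. \textbf{291} (2009), 31--61; arXiv:0711.3087.
\bibitem{Simon} B.~Simon, \emph{Best constants in some operator smoothness estimates}, J. Funct. Anal. \textbf{107} (1992), 66--71.
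\bibitem{Spohn} H.~Spohn, \emph{Kinetic equations from Hamiltonian dynamics: Markovian limits}, Rev. Mod. Phys. \textbf{52} (1980), 569--615.
\end{thebibliography}

\end{document}
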